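# On partial squares from covering, and guessing clubs from outside

Claude

*Autonomous unpublished manuscript*

**Abstract**

Džamonja and Shelah proved that if $\mu$ is singular, $\aleph_0<\kappa=\mathrm{cf}(\kappa)<\mu$ and $\mathrm{cf}([\mu]^{\le\kappa},\subseteq)=\mu$, then the ordinals below $\mu^+$ of cofinality at most $\kappa$ form a union of $\mu$ sets with squares. Their proof depends on Shelah's strong covering theorem, and through it on pcf theory. The first section gives a short proof which assumes only basic facts about clubs and elementary submodels. It works for all cardinals $\aleph_0<\kappa<\mu$ satisfying the covering hypothesis, and the squares cohere at every point.

The second section gives an elementary proof of their other principal result, on guessing the ground model clubs of a cardinal which has become singular.

## §0. Introduction

Shelah showed that for regular $\mu$ the set $\{\alpha<\mu^+:\mathrm{cf}(\alpha)<\mu\}$ is a union of $\mu$ sets with squares [Sh 351, §4]. He also showed that $\{\alpha<\mu^+:\mathrm{cf}(\alpha)\le\kappa\}$ is such a union whenever $\mu^\kappa=\mu$ [Sh 237e]. The leading theorem of [DjSh 562] weakens this arithmetic hypothesis to a covering hypothesis.

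**Theorem A (Džamonja–Shelah).** *[DjSh 562, 1.1].* Let $\mu$ be singular and let $\kappa<\mu$ be regular and uncountable. If $\mathrm{cf}([\mu]^{\le\kappa},\subseteq)=\mu$, then $\{\alpha<\mu^+:\mathrm{cf}(\alpha)\le\kappa\}$ is a union of $\mu$ sets, each carrying a square with order types below $\kappa^+$.

The original proof defines the squares recursively and verifies coherence in seven cases. The deeper part, that $\mu$ squares suffice, is imported in a sharpened form of the following theorem.

**Theorem B (Shelah).** *[Sh 580].* Under the same hypotheses, $[\mu]^{\le\kappa}$ has a stationary subset of size $\mu$.

The argument of [Sh 580] passes through several filtration properties, an $\omega$-step construction of Skolem hulls, and an induction on $\max\mathrm{pcf}$. That induction in turn uses the pcf theorem on scales modulo the ideals $J_{<\lambda}$. Shioya [Shi] later gave another proof of Theorem B. I cite his paper from memory and have not compared it in detail with this one.

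In §1 we prove Theorem A without assuming any of this. There are two simplifications.

- We make a cofinal family in a product increasing by a single recursion. At each stage we work modulo the sets on which the functions already chosen are cofinal. This one sequence replaces the ultrafilters, the pcf ideals and their separate scales.
- We classify submodels by their characteristic functions and read the squares off the submodels. No recursive definition of the squares is needed, and neither are the filtration properties or the iterated hulls.

Theorem B comes out as a by-product. Remark 1.2 credits the ideas that are borrowed.

In §2 we prove the outside guessing theorem [DjSh 562, 2.0]. Gitik [Gi] obtained a similar result under an additional arithmetic assumption. The original proof uses partial squares in the ground model. Magidor and Sinapova [MaSi] extended the result from inaccessible to regular cardinals. Lambie-Hanson [LH] generalized it further and obtained cofinalities tending to $\kappa$, using Shelah's theorem on exact upper bounds. The proof here uses neither squares nor exact upper bounds. Its conclusion is not new.

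**Notation 0.0.** (0) We put $\mathrm{cf}(0)=0$ and $\mathrm{cf}(\xi+1)=1$.

(1) For a set $X$ and an ordinal $\nu$, let
$$\mathrm{Ch}_X(\nu)=\sup\{\xi+1:\xi\in X\cap\nu\}.$$
We say that $X$ is *cofinal in* $\nu$ if $\mathrm{Ch}_X(\nu)=\nu$. Note that $X$ is always cofinal in $\mathrm{Ch}_X(\nu)$.

(2) Inequalities, maxima and suprema of functions are pointwise. For ordinal functions $f,g$ on a set $y$, let $[f<g]=\{\nu\in y:f(\nu)<g(\nu)\}$.

(3) $\mathrm{acc}(C)$ is the set of $\alpha\in C$ with $\alpha=\sup(C\cap\alpha)$, and $\mathrm{nacc}(C)$ is the rest of $C$.

## §1. On sets with squares

We use the notion of square from [DjSh 562, 1.0].

**Definition 1.0.** A *square on* a set of ordinals $S$, *type-bounded by* $\tau$, is a sequence $\langle C_\beta:\beta\in S\rangle$ such that for each $\beta\in S$:

(a) $C_\beta\subseteq S\cap\beta$ is closed in $\beta$, and is unbounded in $\beta$ when $\beta$ is a limit ordinal;

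(b) $C_\alpha=C_\beta\cap\alpha$ for all $\alpha\in\mathrm{acc}(C_\beta)$;

(c) $\mathrm{otp}(C_\beta)<\tau$.

**Theorem 1.1.** Let $\aleph_0<\kappa<\mu$ be cardinals with $\mathrm{cf}([\mu]^{\le\kappa},\subseteq)=\mu$.

*Then* $\{\alpha<\mu^+:\mathrm{cf}(\alpha)\le\kappa\}$ is the union of $\mu$ sets, each carrying a square type-bounded by $\kappa^+$. Moreover, (b) holds for all $\alpha\in C_\beta$.

**Proof.** Fix a large regular $\chi$ and a well ordering $<^*$ of $H(\chi)$. Let $\langle p_\alpha:\alpha<\mu\rangle$ be the $<^*$-least sequence whose range is cofinal in $[\mu+1]^{\le\kappa}$.

A *model* is an elementary submodel of $\langle H(\chi),\in,<^*\rangle$ of size $\kappa$ which includes $\kappa\cup\{\kappa,\mu\}$. Thus a model includes each of its elements of size $\le\kappa$. A model $X$ is *$\omega$-closed* if $X\cap\mu^+$ is closed under countable suprema.

A *chain* is a continuous increasing sequence of models $\langle N_i:i<\kappa^+\rangle$ with $N_i\in N_{i+1}$ for all $i$. The letter $N$ always denotes the union of a chain. We need four routine observations.

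($\alpha$) If a model contains an ordinal $\nu$ of cofinality $\le\kappa$, then it includes the $<^*$-least cofinal subset of $\nu$ of size $\le\kappa$.

($\beta$) If $\nu\in N_j$ and $\mathrm{cf}(\nu)>\kappa$, then $\mathrm{Ch}_{N_i}(\nu)\in N_{i+1}\cap\nu$ for $i\ge j$. So $\langle\mathrm{Ch}_{N_i}(\nu):j\le i<\kappa^+\rangle$ is strictly increasing and continuous. Its limit $\mathrm{Ch}_N(\nu)$ therefore has cofinality $\kappa^+$, and $N$ includes a club of this limit.

($\gamma$) The set $N\cap\kappa^+$ is transitive, and has size $\kappa^+$ by ($\beta$), so $\kappa^+\subseteq N$. Hence $\mathrm{Ch}_N(\nu)=\nu$ for every $\nu\in N$ of cofinality $\le\kappa^+$.

($\delta$) If $\mathrm{cf}(i)>\aleph_0$, then $N_i$ is $\omega$-closed. Indeed, a countable subset of $N_i\cap\mu^+$ lies in some $N_j$ with $j<i$. The closure of $N_j\cap\mu^+$ has size $\kappa$ and belongs to $N_{j+1}$, so it is included in $N_i$.

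The first claim is the main step.

**Claim 1.1.a.** Let $y\in[\mu+1]^{\le\kappa}$. As $N$ ranges over the unions of chains with $y\in N$, there are at most $\mu$ different functions $\mathrm{Ch}_N\restriction y$.

**Proof.** By ($\gamma$) we may discard the members of $y$ of cofinality $\le\kappa^+$; the remaining set still belongs to each $N$ in question. Then $\Pi=\prod_{\nu\in y}\nu$ is closed under suprema of $\kappa^+$ functions.

*Step 1: one increasing sequence.* We choose $f_\alpha\in\Pi$ by recursion on $\alpha<\mu$. For $\alpha\le\mu$, given $\langle f_\beta:\beta<\alpha\rangle$, define
$$J_\alpha=\Bigl\{z\subseteq y:\text{ for every }h\in\Pi\text{ there is a finite }s\subseteq\alpha\text{ with }z\subseteq\bigcup_{\beta\in s}[h<f_\beta]\Bigr\}.$$
These families are closed under subsets, they increase with $\alpha$, and $J_0=\{\emptyset\}$. We require
$$f_\alpha\ge\mathrm{Ch}_{p_\alpha}\restriction y\qquad\text{and}\qquad[f_\alpha<f_\beta]\in J_\alpha\ \text{ for all }\beta\le\alpha.\tag{1}$$

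At stage $\alpha$ it suffices to find a *bound*, meaning an $h\in\Pi$ such that $[h<f_\beta]\in J_\alpha$ for all $\beta<\alpha$. We can then put $f_\alpha=\max(h,\mathrm{Ch}_{p_\alpha}\restriction y)$.

If $\mathrm{cf}(\alpha)\le\kappa^+$, take a cofinal $A\subseteq\alpha$ of size $\le\kappa^+$. By (1) at the earlier stages, $\sup_{\beta\in A}f_\beta$ is a bound.

Suppose that $\mathrm{cf}(\alpha)>\kappa^+$ and there is no bound. We build a $\le$-increasing sequence $\langle h_i:i<\kappa^+\rangle$ in $\Pi$, starting from $0$ and taking suprema at limits. Since $h_i$ is not a bound, there is $\beta_i<\alpha$ with $[h_i<f_{\beta_i}]\notin J_\alpha$. Choose $h_{i+1}\ge h_i$ witnessing this, so that
$$[h_i<f_{\beta_i}]\text{ is not covered by finitely many of the sets }[h_{i+1}<f_\gamma],\ \gamma<\alpha.\tag{2}$$
Take $\beta<\alpha$ above all the $\beta_i$. The $\kappa^+$ sets
$$\{\nu\in y:h_i(\nu)<f_\beta(\nu)\le h_{i+1}(\nu)\}$$
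are pairwise disjoint. Since $|y|\le\kappa$, one of them is empty, and for that $i$ we have
$$[h_i<f_{\beta_i}]\subseteq[f_\beta<f_{\beta_i}]\cup[h_{i+1}<f_\beta].$$
By (1), the first set on the right belongs to $J_\beta$, so finitely many sets $[h_{i+1}<f_\gamma]$ with $\gamma<\beta$ cover it. This contradicts (2).

So the recursion can be carried out. The range of any $h\in\Pi$ is included in some $p_\alpha$, and then $h<f_\alpha$. Hence $y\in J_\mu$.

*Step 2: the $\mu$ candidates.* For each nonzero $\delta\le\mu$ of cofinality $\le\kappa^+$, choose a cofinal $A_\delta\subseteq\delta$ as follows.

- If $\mathrm{cf}(\delta)\le\kappa$, let $|A_\delta|\le\kappa$.
- If $\mathrm{cf}(\delta)=\kappa^+$, let $A_\delta$ be a club which, for every $\nu\in y$, minimizes $\sup_{\beta\in A}f_\beta(\nu)$ among the clubs $A$ of $\delta$. To get one, choose a minimizing club for each $\nu$ and intersect these at most $\kappa$ clubs.

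Put $F_\delta=\sup_{\beta\in A_\delta}f_\beta$. Let $\mathcal F$ consist of the zero function and the maxima of finitely many $F_\delta$. Then $|\mathcal F|\le\mu$. We take the sequences $\langle f_\alpha\rangle$ and $\langle A_\delta\rangle$ to be $<^*$-least with the stated properties, so that they belong to every $N$ containing $y$.

Fix such an $N$ and write $H=\mathrm{Ch}_N\restriction y$. We shall show that $H\in\mathcal F$. Since $y\subseteq N$, we have $f_\beta<H$ for all $\beta\in N\cap\mu$. For $\alpha\in N$ with $0<\alpha\le\mu$, and $\delta=\mathrm{Ch}_N(\alpha)$, we claim that
$$A_\delta\cap N\text{ is cofinal in }\delta\qquad\text{and}\qquad F_\delta\le H.\tag{3}$$
If $\mathrm{cf}(\alpha)\le\kappa$, this holds because $\delta=\alpha$ and $A_\delta\subseteq N$. Otherwise, by ($\beta$), $\mathrm{cf}(\delta)=\kappa^+$ and $N$ includes a club $D$ of $\delta$. Then $A_\delta\cap D$ is a club of $\delta$, and minimality gives $F_\delta\le\sup_{\beta\in D}f_\beta\le H$.

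*Step 3: descent.* We prove by induction on $\alpha\in N\cap(\mu+1)$:

> For every $z\in J_\alpha\cap N$ there is $F\in\mathcal F$ such that $F\le H$ and $F\restriction z=H\restriction z$.

The case $\alpha=\mu$, $z=y$ gives $H\in\mathcal F$.

For $\alpha=0$ take the zero function. Let $\alpha>0$, $z\in J_\alpha\cap N$ and $\delta=\mathrm{Ch}_N(\alpha)$. Since $|y|\le\kappa$, for large enough $i<\kappa^+$ the function $h=\mathrm{Ch}_{N_i}\restriction y$ exceeds $F_\delta$ at every point of $[F_\delta<H]$. Also $h\in\Pi\cap N$. By elementarity there is a finite $s\subseteq N\cap\alpha$ with $z\subseteq\bigcup_{\gamma\in s}[h<f_\gamma]$.

By (3), choose $\beta\in A_\delta\cap N$ with $s\subseteq\beta+1$, and put
$$z'=\bigcup_{\gamma\in s}[f_\beta<f_\gamma].$$
Then $\beta<\alpha$ and $z'\in N$. By its definition $J_\beta$ is closed under finite unions, so (1) gives $z'\in J_\beta$.

If $\nu\in z$ and $F_\delta(\nu)<H(\nu)$, then for some $\gamma\in s$,
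$$f_\beta(\nu)\le F_\delta(\nu)<h(\nu)<f_\gamma(\nu),$$
so $\nu\in z'$. Thus $F_\delta$ agrees with $H$ on $z\setminus z'$. The induction hypothesis gives $F'\in\mathcal F$ for $z'$, and $\max(F_\delta,F')$ works for $z$. $\bigstar_{1.1.a}$

Say that a model $X$ *follows* a function $g$ if $X$ is $\omega$-closed and, for every $\nu\in X\cap(\mu+1)$, the value $g(\nu)$ is defined and equals $\mathrm{Ch}_X(\nu)$.

**Claim 1.1.b.** There is a set $\mathcal G$ of at most $\mu$ functions such that every $x\in H(\chi)$ belongs to a model which follows a member of $\mathcal G$.

**Proof.** For each $\delta\le\mu$ of cofinality $\kappa^+$, fix an increasing continuous cofinal map $c_\delta:\kappa^+\to\delta$. Given $i<\kappa^+$, a set $y=p_\alpha$ and an $N$ containing $y$, define $g$ on $y$ by
$$g(\nu)=\begin{cases}\nu&\text{if }\mathrm{cf}(\nu)\le\kappa,\\ c_{\mathrm{Ch}_N(\nu)}(i)&\text{otherwise.}\end{cases}$$
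This function depends only on $i$, $y$ and $\mathrm{Ch}_N\restriction y$. By 1.1.a, the set $\mathcal G$ of all such functions has size at most $\mu$.

Given $x$, build a chain with $x\in N_0$. By ($\beta$), for each $\nu\in N\cap(\mu+1)$ of cofinality $>\kappa$, the equation
$$\mathrm{Ch}_{N_i}(\nu)=c_{\mathrm{Ch}_N(\nu)}(i)$$
holds for a club of $i<\kappa^+$. Each $N_j$ has size $\kappa$ and the chain is continuous. So a diagonal intersection gives a club of $i$ for which the equation holds for all such $\nu\in N_i$.

Since $\kappa>\aleph_0$, this club contains an $i$ of cofinality $\aleph_1$. By elementarity, some $y=p_\alpha\in N_{i+1}$ includes $N_i\cap(\mu+1)$. By ($\alpha$) and ($\delta$), the model $N_i$ follows the function defined from $i$, $y$ and $N$. $\bigstar_{1.1.b}$

**Claim 1.1.c.** Let $X$ and $X'$ follow the same function. *Then*:

(1) if both are cofinal in $\beta<\mu^+$, so is $X\cap X'$;

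(2) $X\cap\mu=X'\cap\mu$;

(3) if both are cofinal in $\beta<\mu^+$, then $X\cap\beta=X'\cap\beta$.

**Proof.** (1) This is immediate if $\beta$ is zero or a successor. If $\mathrm{cf}(\beta)=\aleph_0$, then $\beta$ lies in both models by $\omega$-closure, and ($\alpha$) applies. If $\mathrm{cf}(\beta)>\aleph_0$, start above any given point of $\beta$ and choose an increasing $\omega$-sequence alternately from $X\cap\beta$ and $X'\cap\beta$. Its supremum lies in $X\cap X'\cap\beta$.

(2) Let $\xi\in X\cap\mu$. Let $\nu$ be the least ordinal of $X\cap X'$ greater than $\xi$; thus $\nu\le\mu$. Since the models follow the same function, $\mathrm{Ch}_X(\nu)=\mathrm{Ch}_{X'}(\nu)$. This ordinal lies in $(\xi,\nu]$, and both models are cofinal in it. By (1), $X\cap X'$ meets $[\xi,\nu)$. By the choice of $\nu$, this means $\xi\in X'$. The reverse inclusion is symmetric.

(3) For nonzero $\eta\in X\cap X'\cap\beta$, the $<^*$-least surjection $e:\mu\to\eta$ belongs to both models. So (2) gives
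$$X\cap\eta=e[X\cap\mu]=e[X'\cap\mu]=X'\cap\eta.$$
Thus the models agree up to and including each common point below $\beta$. By (1), these points are cofinal in $\beta$. $\bigstar_{1.1.c}$

*End of the proof of 1.1.* For a model $X$, let
$$X^*=\{\beta<\mu^+:X\text{ is cofinal in }\beta\}.$$
This is the closure of $\{0\}\cup\{\xi+1:\xi\in X\cap\mu^+\}$. So it is closed, has size $\kappa$, consists of ordinals of cofinality $\le\kappa$, and is unbounded in each limit ordinal that it contains.

For $g\in\mathcal G$ let
$$S_g=\bigcup\{X^*:X\text{ follows }g\}.$$
For $\beta\in S_g$ put $C^g_\beta=X^*\cap\beta$, where $X$ is any model following $g$ with $\beta\in X^*$. Since $X\cap\beta$ determines $X^*\cap\beta$, this does not depend on the choice of $X$, by 1.1.c(3).

Clauses (a) and (c) of Definition 1.0 are now clear. If $\alpha\in C^g_\beta$, the same $X$ can be used at $\alpha$, so $C^g_\alpha=C^g_\beta\cap\alpha$.

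Finally, let $\gamma<\mu^+$ have cofinality $\le\kappa$. By 1.1.b it belongs to a model $X$ following some $g\in\mathcal G$. By ($\alpha$), $\gamma\in X^*\subseteq S_g$. So the sets $S_g$ are as required. $\bigstar_{1.1}$

**Remark 1.2.** (0) By 1.1.b, the sets $X\cap\mu$, for $X$ following a member of $\mathcal G$, form a stationary subset of $[\mu]^{\le\kappa}$. By 1.1.c(2) there are at most $\mu$ of them. This proves Theorem B.

(1) For $\kappa=\aleph_0$, a single square as in Definition 1.0 suffices, with no hypothesis. Attach a cofinal $\omega$-sequence of successor ordinals to each limit of countable cofinality, and the empty set to each non-limit.

(2) Several ingredients are borrowed.

- Step 3 adapts Shelah's pcf induction lemma [Sh 580, §5].
- The disjoint sets in Step 1 adapt his proof that $\prod\mathfrak a/J_{<\lambda}$ is $\lambda$-directed. Minimizing over clubs, as in Step 2, is the device behind his minimally obedient sequences. For both, see [Sh -g] and [AbMa].
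- Recovering a submodel from its characteristic function is a standard technique; compare [Sh 580, §4] and [LH, §2].
- The use of a definable surjection in 1.1.c(3) appears in [DjSh 562], following Shelah.

What I add is the definition of $J_\alpha$ from the sequence under construction, and the direct passage from characteristic functions to squares.

(3) Golshani [Go] also replaces pcf ideals by pointwise cofinality. His bounding lemma [Go, 1.2] takes a supremum over all subsets of the index set, and so needs its power set to be small. That is not available here. If $2^\kappa\le\mu$, our hypothesis already gives $\mu^\kappa=\mu$, so the case of interest is $2^\kappa>\mu$.

## §2. On guessing ground model clubs

In this section $A\subseteq^*B$ means that $A\setminus B$ is bounded in $\kappa$. Cardinalities and cofinalities are computed in $V_2$ unless we say otherwise. The next theorem contains all three parts of [DjSh 562, 2.0], which assumes that $\kappa$ is inaccessible in $V_1$ and, for (3), that $\theta>\aleph_0$.

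**Theorem 2.0.** Suppose that:

(i) $V_1\subseteq V_2$ are transitive models of ZFC containing all ordinals;

(ii) $\kappa$ is regular and uncountable in $V_1$;

(iii) in $V_2$, $\kappa$ is a singular cardinal of cofinality $\theta$, and $\kappa^+=(\kappa^+)^{V_1}$;

(iv) in $V_1$, the club filter on $\kappa$ has cofinality at most $\kappa^+$ under $\supseteq$.

*Then* for every $\gamma<\kappa$ there is in $V_2$ a club $C^*$ of $\kappa$ such that:

(1) $C^*\subseteq^*E$ for every club $E$ of $\kappa$ in $V_1$;

(2) $\mathrm{cf}(\beta)>\gamma$ for all $\beta\in\mathrm{nacc}(C^*)$;

(3) $\mathrm{cf}(\beta)>\sup(C^*\cap\beta)$ for all $\beta\in\mathrm{nacc}(C^*)$.

**Proof.** In $V_1$, use (iv) and diagonal intersections to fix a $\subseteq^*$-decreasing sequence of clubs $\langle E_\alpha:\alpha<\kappa^+\rangle$ such that every club of $\kappa$ includes one of them. Now work in $V_2$. Say that $Y\subseteq\kappa$ *guesses* if $Y\subseteq^*E_\alpha$ for all $\alpha$.

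**Fact 2.0.a.** If $Y\subseteq\kappa$ and $|Y|<\kappa$, then $Y\cap E_\alpha$ guesses for some $\alpha$.

**Proof.** Suppose not, and take a regular $\sigma<\kappa$ above $|Y|$ and $\theta$. We can then choose an increasing sequence $\langle\alpha_j:j<\sigma\rangle$ in $\kappa^+$ such that
$$Y\cap E_{\alpha_j}\not\subseteq^*E_{\alpha_k}\quad\text{whenever }j<k.$$
Let $\delta<\kappa^+$ lie above all the $\alpha_j$, and let $e:\kappa\to\delta$ be a surjection in $V_1$. Since $\mathrm{cf}(\kappa)<\sigma$, there is $\xi<\kappa$ such that $x=e[\xi]$ contains $\sigma$ of the $\alpha_j$. Passing to a subsequence, assume that it contains them all. Put
$$G_j=\bigcap\{E_\beta:\beta\in x,\ \beta\le\alpha_j\}.$$
The index set belongs to $V_1$, where it has size less than the regular cardinal $\kappa$. Hence $G_j\subseteq E_{\alpha_j}\subseteq^*G_j$.

The sets $G_j$ decrease under actual inclusion, and $|Y|<\sigma$. So $Y\cap G_j=Y\cap G_{j+1}$ for some $j$. Then $Y\cap E_{\alpha_j}\subseteq^*G_{j+1}\subseteq E_{\alpha_{j+1}}$, a contradiction. $\bigstar_{2.0.a}$

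**Fact 2.0.b.** For every $\sigma<\kappa$ there is an unbounded subset of $\kappa$ of size $\theta$ which guesses and whose members all have cofinality $>\sigma$.

**Proof.** We may assume that $\sigma$ is a cardinal above $\theta$. Suppose there is no such set. By 2.0.a, every subset of $\kappa$ of size $<\kappa$ whose members have cofinality $>\sigma$ is then disjoint from a tail of some $E_\alpha$.

We build an increasing sequence $\langle X_j:j<\theta^+\rangle$ of subsets of $\kappa$ of size $\le\sigma$, starting with an unbounded $X_0$ and taking unions at limits. Given $X_j$, choose a tail $D_j$ of some $E_{\alpha_j}$ which is disjoint from $\{\nu\in X_j:\mathrm{cf}(\nu)>\sigma\}$. Form $X_{j+1}$ by adding, for each $\nu\in X_j$:

- a cofinal subset of $\nu$ of size $\le\sigma$, if $\mathrm{cf}(\nu)\le\sigma$;
- the ordinal $\sup(D_j\cap\nu)$, if $\mathrm{cf}(\nu)>\sigma$. This is below $\nu$, since $D_j$ is closed and $\nu\notin D_j$.

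In either case, $X_{j+1}$ meets $[\eta,\nu)$ whenever $\nu\in X_j$ and $\eta\in D_j\cap\nu$.

Take $\alpha<\kappa^+$ above all the $\alpha_j$. Since $\mathrm{cf}(\kappa)=\theta$, a single tail of $E_\alpha$ is included in $\theta^+$ of the sets $D_j$. This tail has size $\kappa$, so it contains some $\eta\notin\bigcup_jX_j$.

The ordinals $\nu_j=\min(X_j\setminus\eta)$ are greater than $\eta$ and do not increase with $j$. Moreover $\nu_{j+1}<\nu_j$ whenever $\eta\in D_j$. This happens infinitely often, a contradiction. $\bigstar_{2.0.b}$

*End of the proof of 2.0.* Let $\langle\sigma_i:i<\theta\rangle$ be cofinal in $\kappa$, and let $Y_i$ be given by 2.0.b for $\sigma_i$. By 2.0.a, the set $Z=E_\alpha\cap\bigcup_{i<\theta}Y_i$ guesses for some $\alpha$. It includes a tail of every $Y_i$, so the cofinalities of its members are unbounded in $\kappa$.

For $i<\theta$, recursively choose $\gamma_i\in Z$ with
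$$\mathrm{cf}(\gamma_i)>\max\Bigl\{\gamma,\ \sigma_i,\ \sup_{j<i}\gamma_j\Bigr\}.$$
This sequence is increasing and cofinal in $\kappa$. Let $C^*$ be its closure in $\kappa$.

Since $Z$ guesses and the sets $E_\beta$ are closed, $C^*$ guesses, which gives (1). Every member of $\mathrm{nacc}(C^*)$ is some $\gamma_i$, and $\sup(C^*\cap\gamma_i)=\sup_{j<i}\gamma_j$. This gives (2) and (3). $\bigstar_{2.0}$

**Remark 2.1.** Using ground model enumerations of the ordinals below $\kappa^+$, as in 2.0.a, is a familiar device which also appears in [LH]. The two operations in 2.0.b come from Shelah's club guessing arguments [Sh -g, III] and occur in [DjSh 562, 2.0(2)]. The saving comes from applying 2.0.a to arbitrary small sets. It produces the guessing sets and also amalgamates $\theta$ of them.
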